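\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Span}{Span}

\newcommand{\ot}{\otimes}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Shepler and Witherspoon
that characterizes Drinfeld orbifold algebras by four conditions on
their defining parameter. The proof applies to every linear action
of a finite group in every characteristic other than~2.
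It rests on one induction on degree, which produces a basis of the
ideal of relations, and it uses neither the Diamond Lemma nor
homological algebra. We also deduce the cohomological form of the
characterization.
\end{abstract}

\title[PBW theorem for Drinfeld orbifold algebras]
{A short proof of the PBW theorem for Drinfeld orbifold algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

Commutation relations allow one to put the factors of a product in
order. A Poincar\'e-Birkhoff-Witt theorem asserts that they do
nothing more: the ordered products stay linearly independent.
Enveloping algebras of Lie algebras, graded Hecke algebras, and
symplectic reflection algebras all have this property.
Shepler and Witherspoon~\cite{SW} placed them in one family
and determined exactly which relations give members of that family.
Our purpose is to prove their theorem by a brief and elementary argument.

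Fix a field $k$, a finite group $G$, and a finite dimensional
$kG$-module $V$, not necessarily faithful. Write $T(V)$ and $S=S(V)$
for the tensor and symmetric algebras. In the skew group algebras
$T(V)\#G$ and $S\#G$ we have $gv={}^gv\,g$, and we place $V$ in
degree~1 and $G$ in degree~0. A {\bf parameter} is an alternating
bilinear map
$$
\kappa:V\times V\rightarrow (k\oplus V)\ot kG .
$$
It determines the filtered algebra
$$
\cH_\kappa:=T(V)\#G\,/\,(uv-vu-\kappa(u,v)\mid u,v\in V),
$$
which is a {\bf Drinfeld orbifold algebra} if the
{\bf PBW condition} $\gr\cH_\kappa\cong S\#G$ holds.

For parameters with values in $kG$, the criterion for the PBW condition
goes back to Drinfeld~\cite{Drinfeld}; see
also~\cite{EG,Griffeth,RamShepler}. Khare~\cite{Khare} allowed
values in $kG\oplus V$, and Halbout, Oudom, and Tang~\cite{HOT}
treated faithful real representations.
The general criterion is~\cite[Theorem~3.1]{SW}, where two
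proofs are given. One applies the theorem of Braverman and
Gaitsgory~\cite{BG} over $kG$ and needs $kG$ to be semisimple.
The other outlines an application of the Diamond
Lemma~\cite{Bergman}, together with a calculation in structure constants.
Shepler and Witherspoon later found a shorter derivation~\cite{SW2}.
It depends on their extension of~\cite{BG} to modular group algebras,
which they prove using a bimodule resolution of $S\#G$ and
deformation theory. (See~\cite{HVZ} for other nonsemisimple base rings
and~\cite{SWsurvey} for a survey of these methods.)

Here we work directly with the ideal of relations. For each unordered
monomial we choose one multiple of a relation, the one that
corrects its last descent. The chosen elements have distinct leading
monomials, so the PBW condition follows once we know that they span the
ideal. That is the content of a short induction in
Section~\ref{sec:ideal}. In Section~\ref{sec:conditions} we read off
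the conditions of~\cite{SW} from a single formula, without coordinates.
These two sections contain the entire proof and invoke no other
PBW theorem. In Section~\ref{sec:bracket} we use the same formula to
obtain the cohomological criterion~\cite[Theorem~7.2]{SW}.

Several ingredients are classical. Comparing leading monomials is the
basic idea of Gr\"obner-Shirshov theory and of~\cite{Bergman}.
The two conditions in Proposition~\ref{prop:key} correspond to
conditions (I) and (J) of~\cite{BG}; see also~\cite[Chapter~5]{PP}.
The closest earlier argument is the textbook proof for Lie algebras
that builds an action on ordered monomials~\cite[\S17.4]{Humphreys},
which Griffeth~\cite[Theorem~2.1]{Griffeth} adapted to parameters with
values in $kG$. From it we borrow the use of the Jacobi identity
to move a smallest letter. The simplification comes from running the
induction inside the ideal, where there is no action to define
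and none to verify (see Remark~\ref{rem:compare}).

The characteristic of $k$ is arbitrary in Section~\ref{sec:ideal}
and differs from 2 afterwards. It may divide $|G|$ except in
Section~\ref{sec:bracket}. Spans and tensor products are taken over $k$,
and $\cyc$ denotes the sum over the three cyclic permutations of
$v_1,v_2,v_3$.

\section{The Ideal of Relations}\label{sec:ideal}

In this section we reduce the PBW condition to two statements about
elements of degree at most~2. We begin with notation.

Choose a totally ordered basis of $V$ and call its elements
{\bf letters}. A word in the letters, possibly empty, is {\bf ordered}
if its letters weakly increase from left to right. The {\bf monomials}
$wg$, with $w$ a word and $g$ in $G$, form a basis of $T(V)\#G$.
Let $N$ be the span of those with $w$ ordered, and let $F_n$ be the
span of those with $w$ of length at most $n$. Thus $F_n=0$ for $n<0$,
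$F_0=kG$, $F_1\subset N$, and $F_pF_q=F_{p+q}$ for $p,q\geq 0$. Put
$$
r(u,v):=uv-vu-\kappa(u,v),\qquad
P:=\Span\{r(u,v)g\mid u,v\in V,\ g\in G\}.
$$
The ideal $I$ defining $\cH_\kappa$ is the union of the subspaces
$$
I_n:=\sum_{p+q+2\leq n}F_p\,P\,F_q\ \subset F_n .
$$
Note that $I_n=0$ for $n\leq 1$ and that $F_pI_nF_q\subset I_{p+n+q}$.

For words $a,b$ and letters $x,y$, we have
$axyb-ayxb=a\,r(x,y)\,b+a\,\kappa(x,y)\,b$.
Hence if $w'$ is any rearrangement of a word $w$ of length $n$, then
\begin{equation}\label{rearrange}
w-w'\in I_n+F_{n-1}.
\end{equation}
By induction, $F_n=I_n+(N\cap F_n)$. In degree 2, the equation
$yxg=r(y,x)g+xyg+\kappa(y,x)g$ gives more precisely
\begin{equation}\label{degree2}
F_2=P+(N\cap F_2).
\end{equation}

We record the usual translation of the PBW condition.

\begin{lemma}\label{lemma:basis}
The PBW condition holds if and only if $I\cap N=0$.
\end{lemma}

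\begin{proof}
The elements of $V$ commute in $\gr\cH_\kappa$, so there is a natural
graded surjection $S\#G\rightarrow\gr\cH_\kappa$. It is bijective
exactly when the image of $F_n$ in $\cH_\kappa$ has dimension
$\dim(N\cap F_n)$ for all $n$. As $N\cap F_n$ maps onto this image,
that means $I\cap N=0$. Finally, if the two algebras are isomorphic
in any way, then the natural surjection is bijective, because a
surjective endomorphism of the Noetherian ring $S\#G$ is injective.
\end{proof}

Two families of elements of $I$ have lower degree than they appear to.
For $g$ in $G$ and $u,v$ in $V$,
\begin{equation}\label{conjugate}
g\,r(u,v)\,g^{-1}-r({}^gu,{}^gv)
=\kappa({}^gu,{}^gv)-g\,\kappa(u,v)\,g^{-1}
\end{equation}
lies in $I\cap F_1$. The parameter $\kappa$ is {\bf $G$-invariant}
if all these elements vanish. Next, for $v_1,v_2,v_3$ in $V$, set
\begin{equation}\label{jacobi}
\begin{aligned}
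J(v_1,v_2,v_3)&:=\cyc\big(r(v_2,v_3)\,v_1-v_1\,r(v_2,v_3)\big)\\
&\phantom{:}=\cyc\big(v_1\,\kappa(v_2,v_3)-\kappa(v_2,v_3)\,v_1\big).
\end{aligned}
\end{equation}
The cubic terms cancel by the Jacobi identity for commutators,
so this element lies in $I\cap F_2$.

\begin{prop}\label{prop:key}
The PBW condition holds for $\cH_\kappa$ if and only if
\begin{itemize}
\item[(a)] $\kappa$ is $G$-invariant, and
\item[(b)] $J(v_1,v_2,v_3)\in P$ for all $v_1,v_2,v_3$ in $V$.
\end{itemize}
\end{prop}

\begin{proof}
We use Lemma~\ref{lemma:basis}. If $I\cap N=0$, then $I\cap F_1=0$,
and $I\cap F_2=P$ by~(\ref{degree2}). This gives (a) and (b).

Now assume (a) and (b). Locating the last descent, we may write each
unordered word uniquely as $ayxb$, where $y>x$ are letters, $a$ and $b$
are words, and $xb$ is ordered. Let $L$ be the span of the
corresponding elements
\begin{equation}\label{standard}
a\,r(y,x)\,b\,g\qquad (y>x,\ \ xb\text{ ordered},\ \ g\in G).
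\end{equation}
Compare monomials $wg$ first by the length of $w$, then by $w$
lexicographically, then by any fixed order on $G$. The largest monomial
in~(\ref{standard}) is $ayxbg$. These monomials are distinct and
unordered, so $L\cap N=0$. It therefore suffices to show that
$I_n\subset L$ for all $n$. Observe that $VL\subset L$ and
$LG\subset L$, since $a$ and $g$ are unrestricted in~(\ref{standard}).

Let $n\geq 2$ and suppose that $I_{n-1}\subset L$. Then
\begin{equation}\label{absorb}
F_1I_{n-1}=I_{n-1}+VI_{n-1}\subset L .
\end{equation}
By (a) and~(\ref{conjugate}) we have $F_0P=P$, and so
$I_n=F_1I_{n-1}+PF_{n-2}$. Thus we need only show that
$r(x,y)w\in L$ for all letters $x,y$ and all words $w$ of length $n-2$.
In doing so {\em we may rearrange $w$ freely}: for any rearrangement
$w'$, (\ref{rearrange}) and~(\ref{absorb}) give
\begin{equation}\label{free}
r(x,y)(w-w')\in F_2I_{n-2}+PF_{n-3}\subset F_1I_{n-1}\subset L .
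\end{equation}

Suppose first that the smallest letter of $xyw$ is $x$ or $y$.
Put $w$ in order. Then $r(x,y)w$ is zero or, up to sign, an element
of the form~(\ref{standard}), so it lies in $L$.

Otherwise the smallest letter $z$ occurs in $w$, and we may take
$w=zb$. By~(\ref{jacobi}),
\begin{multline*}
r(x,y)\,zb+r(y,z)\,xb+r(z,x)\,yb\\
=\big(J(x,y,z)+x\,r(y,z)+y\,r(z,x)+z\,r(x,y)\big)\,b .
\end{multline*}
By (b), the right side lies in $F_1PF_{n-3}\subset F_1I_{n-1}\subset L$.
The second and third terms on the left lie in $L$ by the first case.
Hence so does $r(x,y)zb$, and the induction is complete.
\end{proof}

\begin{remark}\label{rem:compare}
We indicate which steps of the earlier elementary proofs have disappeared.
A Diamond Lemma proof needs Bergman's theorem, a multiplicative
ordering of words in both letters and group elements, and the
resolution of four kinds of overlap (see~\cite[\S2]{Khare}).
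The module construction defines operators for vectors and group elements
by simultaneous recursion and must then check every defining relation
(see~\cite[\S2]{Griffeth}). Proofs that compare different ways of
sorting a word rely on the relations among adjacent transpositions in
the symmetric group (see~\cite{Eastwood} for Lie algebras).
Above, no sorting map is ever defined. The space $L$ is stable under
left multiplication by $V$ from the outset, and the single
line~(\ref{free}) then accounts for all reordering away from the
relation $r(x,y)$. Invariance under the group is used only
to see that $F_0P=P$.
\end{remark}

\section{Necessary and Sufficient Conditions}\label{sec:conditions}

We now assume that the characteristic of $k$ is not 2 and make
Proposition~\ref{prop:key}(b) explicit. Separate $\kappa$ into its
linear and constant parts,
$$
\kappa=\kappa^L+\kappa^C,\qquad
\kappa^L=\sum_{g\in G}\kappa^L_g\,g,\qquad
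\kappa^C=\sum_{g\in G}\kappa^C_g\,g,
$$
where $\kappa^L_g$ takes values in $V$ and $\kappa^C_g$ takes values
in $k$. A dot will denote multiplication in $S$.

\begin{thm}[{\cite[Theorem~3.1]{SW}}]\label{thm:main}
For $\cH_\kappa$ to be a Drinfeld orbifold algebra, it is necessary
and sufficient that, for all $g$ in $G$ and $v_1,v_2,v_3$ in $V$,
\begin{itemize}
\setlength{\itemsep}{1.5ex}
\item[(i)] $\kappa$ is $G$-invariant,
\item[(ii)] $\displaystyle
\cyc\kappa^L_g(v_2,v_3)\cdot(v_1-{}^gv_1)=0$ in $S$,
\item[(iii)] $\displaystyle
\cyc\sum_{h\in G}\kappa^L_{gh^{-1}}\big(v_1+{}^hv_1,\ \kappa^L_h(v_2,v_3)\big)
=2\cyc\kappa^C_g(v_2,v_3)({}^gv_1-v_1)$,
\item[(iv)] $\displaystyle
\cyc\sum_{h\in G}\kappa^C_{gh^{-1}}\big(v_1+{}^hv_1,\ \kappa^L_h(v_2,v_3)\big)=0$.
\end{itemize}
\end{thm}

\begin{proof}
Identify $F_1$ with the part of $S\#G$ of degree at most 1.
Let $\pi:F_2\rightarrow S\#G$ be the linear map that is the identity
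on $F_1$ and satisfies
$$
\pi(uvg)=\big(u\cdot v+\tfrac12\kappa(u,v)\big)g
\qquad(u,v\in V,\ g\in G).
$$
Then $\pi(P)=0$ because $\kappa$ is alternating. Also $\pi$ is injective
on $N\cap F_2$, since it sends each ordered monomial to the same monomial
of $S\#G$ plus terms of lower degree. By~(\ref{degree2}), $\Ker\pi=P$.

Write $J=J(v_1,v_2,v_3)$. Expanding $\kappa$ in~(\ref{jacobi}) gives
$$
J=\cyc\sum_{h\in G}\Big(v_1\,\kappa^L_h(v_2,v_3)
-\kappa^L_h(v_2,v_3)\,{}^hv_1
+\kappa^C_h(v_2,v_3)(v_1-{}^hv_1)\Big)h ,
$$
and therefore
\begin{equation}\label{piJ}
\begin{aligned}
\pi(J)={}&\cyc\sum_{h\in G}
\big(\kappa^L_h(v_2,v_3)+\kappa^C_h(v_2,v_3)\big)\cdot(v_1-{}^hv_1)\,h\\
&+\frac12\cyc\sum_{h\in G}
\kappa\big(v_1+{}^hv_1,\ \kappa^L_h(v_2,v_3)\big)\,h .
\end{aligned}
\end{equation}
The coefficient of $g$ in~(\ref{piJ}) has components of degrees 2, 1,
and 0, and their vanishing is (ii), (iii), and (iv), respectively.
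So these three conditions together say that $J\in P$, and
Proposition~\ref{prop:key} finishes the proof.
\end{proof}

It is sometimes quicker to apply Proposition~\ref{prop:key} directly,
as in the following modular example.

\begin{example}
Let $k$ have characteristic $p>0$, let $V$ have basis $x,y,z$,
and let $G$ be the group of order $p$ generated by the map $g$
that fixes $x$ and $y$ and sends $z$ to $z+x$. The parameter with
$\kappa(x,y)=\kappa(x,z)=0$ and $\kappa(y,z)=yg$ is $G$-invariant.
As $J$ is trilinear and alternating, there is one element to test:
$$
J(x,y,z)=xyg-ygx=r(x,y)g\in P .
$$
Hence $T(V)\#G/(xy-yx,\ xz-zx,\ yz-zy-yg)$ is a Drinfeld orbifold algebra.
\end{example}

\section{PBW Condition in Terms of Cochains}\label{sec:bracket}

Formula~(\ref{piJ}) also yields the cohomological version of
Theorem~\ref{thm:main}. As in~\cite{SW}, this version assumes
that {\em $|G|$ is invertible in $k$}. We first recall the objects in
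its statement.

The Koszul resolution of $S$ gives the cochain complex
$C^p=\Hom_k(\Wedge^pV,S\#G)$. On $\alpha=\sum_g\alpha_g\,g$ the
differential is
$$
(d^*\alpha)(v_0,\ldots,v_p)=\sum_{g\in G}\sum_{i=0}^p(-1)^i
(v_i-{}^gv_i)\cdot\alpha_g(v_0,\ldots,\hat v_i,\ldots,v_p)\,g .
$$
It commutes with the action of $G$ (by conjugation on $S\#G$) and raises
polynomial degree by one. Condition~(ii) of Theorem~\ref{thm:main}
says that $d^*\kappa^L=0$.

For each $g$ we have $V=V^g\oplus V_g$, where $V^g$ is the fixed space
and $V_g:=(1-g)V$ is the complement written $(V^g)^\perp$ in~\cite{SW}.
With $c_g=\dim V_g$, set
$$
H^p:=\bigoplus_{g\in G}S(V^g)\,g\ot\Wedge^{p-c_g}(V^g)^*
\ot\Wedge^{c_g}(V_g)^*\ \subset C^p .
$$
This subspace is $G$-stable and graded by polynomial degree.
A computation of Farinati~\cite{Farinati} and of Ginzburg and
Kaledin~\cite{GK} shows that
\begin{equation}\label{cohomology}
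\Ker d^*=H^{\bullet}\oplus\Ima d^* .
\end{equation}
For completeness, here is the reason. If $\{e_i\}$ is a basis of $V_g$,
then so is $\{t_i\}$ with $t_i=e_i-{}^ge_i$, and $d^*$ acts on the
summand $Sg\ot\Wedge V^*$ as multiplication by $\sum_i t_i\ot e_i^*$.
This summand is thus the tensor product of $S(V^g)g\ot\Wedge(V^g)^*$,
with zero differential, and the two-term complexes
$k[t_i]\rightarrow k[t_i]e_i^*$ given by multiplication by $t_ie_i^*$.
Each of the latter has cohomology $ke_i^*$.

For a parameter $\alpha$ and a linear parameter $\beta$, define a
3-cochain by
$$
(\alpha\circ\beta)(v_1,v_2,v_3):=
\cyc\sum_{h\in G}\alpha\big(\beta_h(v_2,v_3),\,v_1\big)\,h .
$$
The {\bf cochain brackets} of~\cite[Definition~5.6]{SW} that we need are
$$
[\kappa^L,\kappa^L]:=2\,\kappa^L\circ\kappa^L
\qquad\text{and}\qquad
[\kappa^C,\kappa^L]:=\kappa^C\circ\kappa^L .
$$
On invariant elements of $H^2$ these formulas represent the
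Gerstenhaber bracket~\cite[Theorem~6.3]{SW}. We neither use nor
reprove that interpretation, as the theorem concerns equations between
cochains. The change of variables in the proof is the one used
in~\cite{SW}.

\begin{thm}[{\cite[Theorem~7.2]{SW}}]\label{thm:cochains}
A parameter $\tilde\kappa$ defines a Drinfeld orbifold algebra exactly
when there is an isomorphism of filtered algebras
$\cH_{\tilde\kappa}\cong\cH_\kappa$ for a parameter $\kappa$ such that
\begin{itemize}
\item[(i)] $\kappa$ is $G$-invariant,
\item[(ii)] $\kappa^L$ lies in $H^2$ (and so is a cocycle),
\item[(iii)] $[\kappa^L,\kappa^L]=2\,d^*\kappa^C$ in $C^3$,
\item[(iv)] $[\kappa^C,\kappa^L]=0$ in $C^3$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\kappa$ be any parameter satisfying (ii). For each $h$, the tensor
$$
\cyc\kappa^L_h(v_2,v_3)\ot(v_1-{}^hv_1)\ \in\ V^h\ot V_h
$$
has product zero in $S$, since $d^*\kappa^L=0$. Multiplication is
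injective on $V^h\ot V_h$, so the tensor itself is zero. We may
therefore replace $v_1+{}^hv_1$ by $2v_1$ in~(\ref{piJ}), which becomes
$$
\pi(J)=\big(d^*\kappa^C-\tfrac12[\kappa^L,\kappa^L]
-[\kappa^C,\kappa^L]\big)(v_1,v_2,v_3).
$$
The first two terms are linear and the last is constant.
As $\Ker\pi=P$, Proposition~\ref{prop:key} shows that $\cH_\kappa$
is a Drinfeld orbifold algebra if and only if (i), (iii), and (iv) hold.

Filtered isomorphisms preserve the PBW condition. It thus remains to
show that every Drinfeld orbifold algebra $\cH_{\tilde\kappa}$ is
isomorphic, as a filtered algebra, to some $\cH_\kappa$ satisfying~(ii).
By Theorem~\ref{thm:main}, $\tilde\kappa^L$ is an invariant cocycle.
By~(\ref{cohomology}), we may write $\tilde\kappa^L=\kappa^L+d^*\rho$
with $\kappa^L$ a linear element of $H^2$ and $\rho:V\rightarrow kG$.
After averaging over $G$, both are invariant. Then
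$$
f(v)=v+\rho(v),\qquad f(g)=g\qquad(v\in V,\ g\in G)
$$
defines a filtered automorphism of $T(V)\#G$, whose inverse is obtained
from $-\rho$ in the same way. Modulo the subspace $kG$,
$$
f\big(uv-vu-\tilde\kappa(u,v)\big)
\equiv uv-vu+(d^*\rho-\tilde\kappa^L)(u,v)
=uv-vu-\kappa^L(u,v).
$$
Hence $f$ carries the relations for $\tilde\kappa$ to the relations for
a parameter $\kappa$ with linear part $\kappa^L$, and it induces the
required isomorphism.
\end{proof}

\end{document}
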